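\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\osc}{osc}

\title{Sharp tail universality of critical Gaussian multiplicative chaos\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the right tail of critical Gaussian multiplicative chaos (GMC) in any dimension $d$, for a field whose covariance is $-\log|x-y|$ plus an arbitrary bounded measurable function $f$. We construct the chaos $\mu_f$ in this generality and prove that $t\,\PP(\int g\,d\mu_f>t)\to(\pi d)^{-1/2}\int g$ for every Borel function $g\ge0$. This confirms a conjecture of Wong, and also removes the Jordan measurability and continuity hypotheses of his theorem. Uniformly over the Borel subsets of a compact set the error is $O(1/\log t)$, and there is no field for which this order can be improved.
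\end{abstract}

\tableofcontents

\section{Introduction}
Let $D\subset\RR^d$ be a bounded open set and let $X$ be a centred Gaussian field on $D$ with covariance
\begin{align}\label{eq:cov}
K(x,y)=-\log|x-y|+f(x,y),\qquad f\text{ bounded and Borel measurable}.
\end{align}
That is, $K$ is symmetric and positive semi-definite, and $X$ is indexed by the bounded Borel functions on $D$. Take $\theta\in C_c^\infty(\RR^d)$ with $\theta\ge0$ and $\int\theta=1$, and let $X_\epsilon$ be the convolution of $X$ with $\epsilon^{-d}\theta(\cdot/\epsilon)$, which is defined on any compact subset of $D$ once $\epsilon$ is small. Throughout the article
\begin{align*}
\gamma=\sqrt{2d},\qquad c_d=(\pi d)^{-1/2},\qquad
\mu_{f,\epsilon}(dx)=\Big(\log\frac1\epsilon\Big)^{1/2}e^{\gamma X_\epsilon(x)-\frac{\gamma^2}{2}\EE[X_\epsilon(x)^2]}dx,
\end{align*}
and $\nu(g)$ stands for $\int g\,d\nu$. The critical GMC $\mu_f$ is the limit of $\mu_{f,\epsilon}$ as $\epsilon\to0^+$. It was constructed for $\star$-scale invariant fields in \cite{DRSVa,DRSVb}, and for $f\in H^s_{\rm loc}(D\times D)$ with $s>d$ through the works \cite{JS,JSW}; see also \cite{Pow,Lac}.

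\subsection{Main results: the tail profile for all log-correlated fields}
Our starting point is the following theorem of Wong.

\begin{theo}[{\cite[Theorem 1.2]{Won19}}]\label{theo:wong}
Suppose that $f=f_+-f_-$, where $f_\pm$ are the covariances of continuous Gaussian fields on $\overline D$. If $A\subset D$ is open and Jordan measurable and $g\ge0$ is continuous on $\overline A$, then $t\,\PP(\mu_f(g1_A)>t)\to c_d\int_Ag$ as $t\to\infty$.
\end{theo}

It is conjectured in \cite[Section 1.1]{Won19} that the decomposition of $f$ is unnecessary, and it is noted there that for general $f$ the existence of $\mu_f$ is itself open. The removal of Jordan measurability is left open in \cite[Appendix D]{Won19}. We settle all three questions.

\begin{theo}\label{theo:exist}
For every field with covariance \eqref{eq:cov}, the measures $\mu_{f,\epsilon}$ converge in probability, in the vague topology on $D$, to a finite random measure $\mu_f$ that does not depend on $\theta$. There is a constant $C$, depending only on $d$ and on upper bounds for $\|f\|_\infty$ and $\operatorname{diam}D$, such that
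\begin{align}\label{eq:weak}
\PP(\mu_f(g)>t)\le\frac Ct\int_Dg(x)\,dx\qquad\text{for all }t>0\text{ and all Borel }g\ge0.
\end{align}
\end{theo}

\begin{theo}\label{theo:main}
For every field with covariance \eqref{eq:cov} and every Borel function $g\ge0$ on $D$,
\begin{align}\label{eq:main}
\lim_{t\to\infty}t\,\PP(\mu_f(g)>t)=\frac1{\sqrt{\pi d}}\int_Dg(x)\,dx\ \in[0,\infty].
\end{align}
\end{theo}

We also find the order of the uniform error in \eqref{eq:main}.

\begin{theo}\label{theo:rate}
Let $X$ have covariance \eqref{eq:cov} and let $S\subset D$ be compact.
\begin{itemize}
\item[(i)] There is a constant $C$, depending only on $d$, $S$, $D$ and an upper bound for $\|f\|_\infty$, such that for all Borel $g$ with $0\le g\le1_S$,
\begin{align*}
\Big|t\,\PP(\mu_f(g)>t)-c_d\int g\Big|\le\frac C{\log t}\qquad\forall t\ge2.
\end{align*}
\item[(ii)] If $S$ has non-empty interior, then
\begin{align*}
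\limsup_{t\to\infty}\ (\log t)\sup_{A\subset S\text{ Borel}}\big|t\,\PP(\mu_f(A)>t)-c_d|A|\big|>0.
\end{align*}
\end{itemize}
\end{theo}

\paragraph{On the assumption on $f$.} The remainder need not have a limit on the diagonal. For instance, with $\kappa$ as in Section \ref{subsec:ref}, the covariance $\int_1^\infty(1+u^{-1}\cos\log u)\kappa(e^u(x-y))\,du$ has a remainder which oscillates like $\sin\log\log(1/|x-y|)$. There is no counterpart of this in the subcritical formula of \cite{Won20}, where the leading coefficient depends on $f(x,x)$. If $f$ is only locally bounded, as for the Dirichlet Gaussian free field, our results apply to compactly supported $g$ after shrinking $D$.

\paragraph{On the error term.} In Theorem \ref{theo:rate}(ii) the set $A$ is allowed to depend on $t$. For a smooth remainder and a fixed regular set the convergence may well be faster, and we do not address that question.

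\subsection{Previous work and our approach}
The $1/t$ tail was first proved in \cite{BKNSW} for exactly scale invariant fields in $d\le2$, with a non-explicit constant. To our knowledge Theorem \ref{theo:wong} has remained the most general statement, and it is the input used in the recent works \cite{Won26,CCFG}. For the analogous questions on branching random walks see \cite{Mad,BIM}. Our proofs do not use Theorem \ref{theo:wong}. They have four steps.

\begin{itemize}
\item[(i)] For a $\star$-scale invariant field we prove \eqref{eq:weak}, and we show that $\EE[\mu_f(g)\wedge t]=c_d\log t\int g+O(1)$ for bounded $g$. Unbounded densities are handled by subtracting a relative entropy from the derivative martingale.
\item[(ii)] We transfer these estimates to all fields \eqref{eq:cov}, and construct $\mu_f$, with a comparison inequality for quadratic functionals of the chaos. The inequality is a variant of the exponential form of Kahane's interpolation in \cite{Won19}. The idea that non-atomicity makes a bounded change of covariance near the diagonal harmless is due to Junnila and Saksman \cite{JS}.
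\item[(iii)] A truncated mean known up to $O(1)$ does not determine the tail, because $t\,\PP(\mu_f(g)>t)$ could oscillate in $\log t$, as in the counterexample of \cite{Won19}. However, on a cube of side $2^{-n}$ the field has an almost constant Gaussian mode of variance about $n\log2$. Averaging over this mode reduces the oscillation to $O(n^{-1/2})$, whatever $f$ is. The cubes are then added up with a splitting lemma, an idea taken from \cite{Won19}.
\item[(iv)] For the rate, we compute how the sum of the tails over the cubes changes from one dyadic generation to the next, and we sum over all generations.
\end{itemize}

Cai, Chen, Fang and Guo \cite{CCFG} also combine a truncated first moment with Gaussian smoothing in the logarithm of the mass. They work with a $\star$-scale invariant field in dimension one, and use this device to control a signed sum of tails in their study of Fourier coefficients.

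\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the comparison inequalities and the known facts about $\star$-scale invariant fields that we use. The three theorems are proved in Section \ref{sec:proof}. Two technical statements, Proposition \ref{prop:ref} and Lemma \ref{lem:step}, are proved in Appendices \ref{app:ref} and \ref{app:step}.

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $d$ and on upper bounds for $\|f\|_\infty$ and $\operatorname{diam}D$. We write $Q_0=(0,1)^d$. Dyadic cubes are open, and those of generation $n$ have side $2^{-n}$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Gaussian comparison}
Let $\rho$ be a finite measure on a compact metric space, and let $Z^0,Z^1$ be independent continuous centred Gaussian fields on that space. Let $\Delta$ be the covariance of $Z^1$ minus that of $Z^0$. For $\lambda\in[0,1]$ put
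\begin{align*}
Z^\lambda=\sqrt\lambda Z^1+\sqrt{1-\lambda}Z^0,\qquad
\nu_\lambda(dx)=e^{\gamma Z^\lambda(x)-\frac{\gamma^2}2\EE[Z^\lambda(x)^2]}\rho(dx).
\end{align*}
Gaussian integration by parts gives Kahane's formula.

\begin{lem}[\cite{Kah}]\label{lem:kahane}
Let $g_1,\dots,g_k\ge0$ be bounded Borel functions, and let $F\in C^2(\RR_+^k)$ have second derivatives of at most polynomial growth. With $\mathbf a_\lambda=(\nu_\lambda(g_i))_{i\le k}$,
\begin{align*}
\frac d{d\lambda}\EE[F(\mathbf a_\lambda)]=\frac{\gamma^2}2\sum_{i,j}\EE\Big[\partial_{ij}F(\mathbf a_\lambda)\iint\Delta(x,y)g_i(x)g_j(y)\,\nu_\lambda(dx)\nu_\lambda(dy)\Big].
\end{align*}
In particular, if $\Delta\ge0$ then $\EE[\nu_1(g_1)\wedge t]\le\EE[\nu_0(g_1)\wedge t]$ for all $t>0$.
\end{lem}

The next inequality needs no convexity. We write $\Theta(x)=x/(1+x)$ and $\nu^{\otimes2}(w)=\iint w(x,y)\,\nu(dx)\nu(dy)$.

\begin{lem}\label{lem:quad}
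If $|\Delta|\le L$, then for every bounded Borel kernel $w\ge0$,
\begin{align*}
\EE[\Theta(\nu_1^{\otimes2}(w))]\le e^{10dL}\,\EE[\Theta(\nu_0^{\otimes2}(w))].
\end{align*}
\end{lem}

\begin{proof}
By symmetrisation and approximation we may assume that $w=\sum_{i,j}w_{ij}1_{B_i\times B_j}$ for a finite partition $(B_i)$, with $w_{ij}=w_{ji}\ge0$. Let $x=\sum w_{ij}a_ia_j$ and $F(\mathbf a)=\Theta(x)$. Then
\begin{align*}
\sum_{i,j}a_ia_j|\partial_{ij}F(\mathbf a)|\le2x\Theta'(x)+4x^2|\Theta''(x)|\le10F(\mathbf a).
\end{align*}
Lemma \ref{lem:kahane} gives $\frac d{d\lambda}\EE[F(\mathbf a_\lambda)]\le10dL\,\EE[F(\mathbf a_\lambda)]$, and we integrate over $\lambda$.
\end{proof}

\subsection{The reference field}\label{subsec:ref}
Fix a smooth radial function $k\ge0$ supported in $B(0,1/2)$ with $\int k^2=1$, and let $\kappa=k*k$. Let $(Y_t(x))_{t\ge0,\,x\in\RR^d}$ be the continuous centred Gaussian field with
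\begin{align*}
\EE[Y_t(x)Y_{t'}(y)]=\int_0^{t\wedge t'}\kappa(e^u(x-y))\,du,
\end{align*}
and let $(\Fa_t)$ be its filtration. On bounded sets this covariance is $-\log(|x-y|\vee e^{-t}\vee e^{-t'})+O(1)$. The field $(Y_{u+t}-Y_u)_{t\ge0}$ is independent of $\Fa_u$ and has the law of $(Y_t(e^u\cdot))_{t\ge0}$. Its restrictions to two sets at distance at least $e^{-u}$ are independent. Scaling, the smoothness of $\kappa$ and Fernique's theorem show that, for $0\le u\le u'\le u+1$ and any cube $Q$ of side $r\le e^{-u}$,
\begin{align}\label{eq:osc}
\EE\big[\osc_Q(Y_{u'}-Y_u)^4\big]\le C(re^u)^4,\qquad
\EE\big[e^{2\gamma\sup_Q|Y_{u'}-Y_u|}\big]\le C,
\end{align}
where $\osc_Q=\sup_Q-\inf_Q$. Define
\begin{align*}
W_t(x)=e^{\gamma Y_t(x)-\gamma^2t/2},\qquad M_t(dx)=W_t(x)\,dx,\qquad M_t'(dx)=(\gamma t-Y_t(x))W_t(x)\,dx.
\end{align*}
The following is the only input that we need from the theory of critical chaos.

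\begin{lem}[{\cite{DRSVa,DRSVb}; in this form, \cite[Sections 1 and 2]{Lac}}]\label{lem:known}
There is a non-atomic random Radon measure $M'_\infty\ge0$ such that, for every bounded Borel $g$ with bounded support, $M_t'(g)\to M_\infty'(g)$ and $M_t(g)\to0$ almost surely, and
\begin{align*}
\sqrt t\,M_t(g)\to\mu_*(g):=\sqrt{2/\pi}\,M_\infty'(g)=c_d\,\gamma M_\infty'(g)\qquad\text{in probability}.
\end{align*}
Moreover $\sup_{t\ge0,\,x\in S}(Y_t(x)-\gamma t)<\infty$ almost surely for every compact set $S$.
\end{lem}

It follows that $\mu_*(dx)=W_u(x)\mu_*^u(dx)$, where $\mu_*^u$ is the chaos of $(Y_{u+t}-Y_u)_{t\ge0}$ and $\mu_*^u(\cdot)$ has the law of $e^{-du}\mu_*(e^u\cdot)$.

\section{Main proofs}\label{sec:proof}
In Section \ref{subsec:refest} we state two estimates for $\mu_*$, and in Section \ref{subsec:constr} we prove Theorem \ref{theo:exist}. The truncated mean and the splitting lemma for general fields are treated in Section \ref{subsec:split}. Theorem \ref{theo:main} is proved in Section \ref{subsec:univ}, and the two parts of Theorem \ref{theo:rate} in Sections \ref{subsec:rate} and \ref{subsec:opt}.

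\subsection{Two estimates for the reference chaos}\label{subsec:refest}
\begin{prop}\label{prop:ref}
Let $g\ge0$ be a Borel function vanishing outside $Q_0$.
\begin{itemize}
\item[(i)] For all $t>0$ we have $\PP(\mu_*(g)>t)\le Ct^{-1}\int g$.
\item[(ii)] If $g\le1$, then $|\EE[\mu_*(g)\wedge e^s]-c_ds_+\int g|\le C$ for all $s\in\RR$.
\end{itemize}
\end{prop}

The proof is given in Appendix \ref{app:ref}. By covering with translates of $Q_0$, part (i) extends to functions supported in any bounded set, with a constant that depends on its diameter.

\subsection{Construction of the chaos}\label{subsec:constr}
Fix a compact set $S\subset D$ and a number $L>0$. Given $T_1,T_2\ge1$, call a continuous centred Gaussian field $(Z_1,Z_2)$ on $S\times\{1,2\}$ \emph{admissible} if its covariance is within $L$ of that of $(Y_{T_1},Y_{T_2})$. To such a field we attach the measures on $S$ given by
\begin{align*}
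\nu^i(dx)=\sqrt{T_i}\,e^{\gamma Z_i(x)-\frac{\gamma^2}2\EE[Z_i(x)^2]}dx,\qquad\nu=\nu^1+\nu^2.
\end{align*}

\begin{lem}\label{lem:small}
Consider a sequence of admissible fields with $T_1,T_2\to\infty$, and a uniformly bounded sequence of Borel kernels $w\ge0$ on $S^2$ with $\iint w\to0$. Then $\nu(S)$ is tight and $\nu^{\otimes2}(w)\to0$ in probability.
\end{lem}

\begin{proof}
By Lemma \ref{lem:quad} on $S\times\{1,2\}$, applied with small constant kernels for the first claim, we may assume that $Z_i=Y_{T_i}$. Tightness then follows from Lemma \ref{lem:known}. The same lemma shows that $\nu^{\otimes2}(\{|x-y|\le e^{-u}\})$ is asymptotically at most the $4\mu_*^{\otimes2}$-measure of this set in $S^2$. Since $\mu_*$ has no atoms, this tends to $0$ as $u\to\infty$. We may therefore fix $u$ and assume that $w$ vanishes on $\{|x-y|\le e^{-u}\}$.

Let $E_q$ be the event that $W_u(x)\le q$ and $Y_{u+t}(x)-Y_u(x)\le\gamma t+q$ for all $x\in S$ and $t\ge0$. Then $\PP(E_q)\to1$ as $q\to\infty$. A standard Brownian motion stays below $q$ up to time $T$ with probability at most $q/\sqrt T$. For $|x-y|>e^{-u}$, independence and Girsanov's theorem thus give
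\begin{align*}
\EE[W_{T_i}(x)W_{T_j}(y)1_{E_q}]\le\frac{q^4}{\sqrt{(T_i-u)(T_j-u)}}.
\end{align*}
Hence $\EE[\nu^{\otimes2}(w)1_{E_q}]\le8q^4\iint w\to0$ once $T_1,T_2\ge2u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:exist}]
\emph{Step 1: convergence.} Let $g\in C_c(D)$ be non-negative and supported in $S$. Take two mollifiers and two sequences $\epsilon_1,\epsilon_2\to0$, and put $T_i=\log(1/\epsilon_i)$. Let $Z^1=(Z^1_1,Z^1_2)$ be the pair of corresponding mollifications of $X$. Since $f$ is bounded,
\begin{align*}
\EE[Z^1_i(x)Z^1_j(y)]=-\log(|x-y|\vee\epsilon_i\vee\epsilon_j)+O(1),
\end{align*}
with a constant that also depends on the mollifiers. So $Z^1$ is admissible for a suitable $L$.

For large $u\le T_1\wedge T_2$, let $Z^0$ be an independent field with the law of
\begin{align*}
(X_{e^{-u}}+Y_{T_i}-Y_u)_{i=1,2},\qquad\text{where }Y\text{ is independent of }X.
\end{align*}
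It is admissible, with $L$ independent of $u$. Let $\nu^i_\lambda$ be the measures attached to the admissible field $\sqrt\lambda Z^1+\sqrt{1-\lambda}Z^0$. For fixed $u$, condition on $X_{e^{-u}}$ and apply Lemma \ref{lem:known} to the increments of $Y$ after time $u$. This shows that $\nu_0^1(g)$ and $\nu_0^2(g)$ converge in probability to the same limit. We now let $u\to\infty$ along the sequence, so slowly that $\nu_0^1(g)-\nu_0^2(g)\to0$ in probability still holds.

All components of the covariances of $Z^0$ and $Z^1$ then converge to $K$ in $L^1(S^2)$. Their differences $\Delta_{ij}$ are therefore bounded by $2L$ and tend to $0$ in $L^1(S^2)$. Apply Lemma \ref{lem:kahane} to $F(a_1,a_2)=(e^{-a_1}-e^{-a_2})^2$ evaluated at $(\nu^1_\lambda(g),\nu^2_\lambda(g))$. Since $a_ia_j\partial_{ij}F$ is bounded, the random variables inside the expectations are uniformly bounded. Since $\partial_{ij}F$ is bounded, Lemma \ref{lem:small} shows that they tend to $0$ in probability for each $\lambda$. By dominated convergence, $\EE[F(\nu^1_1(g),\nu^2_1(g))]\to0$, and tightness gives $\nu^1_1(g)-\nu^2_1(g)\to0$ in probability.

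Thus $\mu_{f,\epsilon}(g)$ is Cauchy in probability and its limit does not depend on $\theta$. As $g$ is arbitrary, $\mu_{f,\epsilon}$ converges vaguely in probability to a Radon measure $\mu_f$ on $D$. From now on we fix one mollifier, so that $L\le C$ for every $S$.

\emph{Step 2: the bound \eqref{eq:weak}.} For non-negative $g_1,g_2\in C_c(D)$, Lemma \ref{lem:quad} gives in the limit
\begin{align}\label{eq:transfer}
\PP(\mu_f(g_1)\mu_f(g_2)>t^2)\le C\,\EE\big[\Theta\big(t^{-2}\mu_*(g_1)\mu_*(g_2)\big)\big].
\end{align}
When $g_1=g_2=g$, Proposition \ref{prop:ref}(i) bounds the right-hand side by
\begin{align*}
\frac Ct\int g\cdot\int_0^\infty x^{-1/2}\Theta'(x)\,dx\le\frac Ct\int g.
\end{align*}
Monotone convergence extends \eqref{eq:weak} to lower semicontinuous $g$. Any integrable Borel $g\ge0$ has lower semicontinuous majorants with integrals arbitrarily close to $\int g$, so \eqref{eq:weak} holds in general. In particular $\mu_f(D)<\infty$, and a fixed Lebesgue null set has zero mass almost surely.
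\end{proof}

We record a consequence. If the functions $g_\epsilon$ are uniformly bounded and supported in a common compact subset of $D$, then
\begin{align}\label{eq:borel}
g_\epsilon\to g\text{ in }L^1\quad\Longrightarrow\quad\mu_{f,\epsilon}(g_\epsilon)\to\mu_f(g)\text{ in probability}.
\end{align}
To see this, approximate $g$ in $L^1$ by $g'\in C_c(D)$, with uniform bounds on the size and support of $g'$. Then $\mu_f(|g-g'|)$ is controlled by \eqref{eq:weak}, and $\mu_{f,\epsilon}(|g_\epsilon-g'|)$ by Lemma \ref{lem:small} with $w=|g_\epsilon-g'|\otimes|g_\epsilon-g'|$. By \eqref{eq:borel} and monotone convergence, \eqref{eq:transfer} and the last assertion of Lemma \ref{lem:kahane} hold for the limiting measures and all Borel functions.

\subsection{The truncated mean and the splitting lemma}\label{subsec:split}
For integrable $g\ge0$ and $s\in\RR$, define
\begin{align*}
\ell(g)=c_d\int g,\qquad
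\psi_g(s)=e^s\,\PP(\mu_f(g)>e^s),\qquad
\phi_g(s)=\EE[\mu_f(g)\wedge e^s]=\int_{-\infty}^s\psi_g.
\end{align*}

\begin{lem}\label{lem:mean}
If $D=Q_0$ and $0\le g\le1$, then $\psi_g(s)\le C$ and $|\phi_g(s)-\ell(g)s_+|\le C$ for all $s\in\RR$.
\end{lem}

\begin{proof}
The first bound is \eqref{eq:weak}. Let $\phi_g^*(s)=\EE[\mu_*(g)\wedge e^s]$. Both $\phi_g$ and $\phi_g^*$ are $C$-Lipschitz. The covariances of $X_\epsilon$ and $Y_{\log(1/\epsilon)}$ differ by at most $L\le C$. Adding an independent $N(0,L)$ variable to either field multiplies its chaos by a lognormal variable $V$ of mean one. So Lemma \ref{lem:kahane} gives
\begin{align*}
\phi_g(s)\ge\EE[(V\mu_*(g))\wedge e^s]=\EE[V\phi_g^*(s-\log V)]\ge\phi^*_g(s)-C\,\EE[V|\log V|].
\end{align*}
The same holds with the two fields exchanged, and we conclude by Proposition \ref{prop:ref}(ii).
\end{proof}

Under the decomposition condition, the next estimate is proved with an explicit exponent in \cite[Lemma 3.2]{Won19}.

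\begin{lem}\label{lem:cross}
There is $h=h(d)\in(\frac12,1)$ such that $\EE[(\mu_f(B_1)\mu_f(B_2))^h]\le C$ whenever the Borel sets $B_1,B_2\subset D$ lie on opposite sides of a hyperplane.
\end{lem}

\begin{proof}
We first treat $\mu_*$. Let $u\ge0$ be an integer, and let $B$ be the set of points of $B_1$ within distance $e^{-u}$ of the hyperplane. By Proposition \ref{prop:ref}(i),
\begin{align*}
\PP(\mu_*(B)\mu_*(B_2)>t^2)\le\PP(\mu_*(B)>te^{-u/2})+\PP(\mu_*(B_2)>te^{u/2})\le Ce^{-u/2}/t.
\end{align*}
Cover $D$ by $Ce^{du}$ cubes of side $e^{-u}$. Proposition \ref{prop:ref}(i) and scaling give $\EE[\mu_*^u(D)^{3/4}]\le Ce^{du}$. The second bound in \eqref{eq:osc}, applied on each cube to the $u$ independent unit increments of $Y$, gives $\EE[\sup_DW_u^{3/2}]\le Ce^{C'u}$ with $C'=C'(d)$. Since $W_u$, $\mu_*^u(B_1\setminus B)$ and $\mu_*^u(B_2)$ are independent, Markov's inequality yields
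\begin{align*}
\PP(\mu_*(B_1\setminus B)\mu_*(B_2)>t^2)\le Ce^{(C'+2d)u}t^{-3/2}.
\end{align*}
For $t\ge1$ take $u=\lfloor\log t/(4C'+8d)\rfloor$. We obtain $\PP(\mu_*(B_1)\mu_*(B_2)>t^2)\le Ct^{-1-\beta}$ for some $\beta=\beta(d)\in(0,\frac14]$. By \eqref{eq:transfer} the same bound holds for $\mu_f$, so $h=\frac12+\frac\beta4$ has the required property.
\end{proof}

\begin{lem}\label{lem:split}
Let $Q_1,\dots,Q_k\subset D$ be distinct dyadic cubes of one generation, and let $0\le g\le1$ be supported in the union of their closures. For $t>0$ and $\eta\in(0,1)$,
\begin{align*}
\sum_i\PP(\mu_f(g1_{Q_i})>t)-C_kt^{-2h}\le\PP(\mu_f(g)>t)\le\sum_i\PP(\mu_f(g1_{Q_i})>(1-\eta)t)+C_k(\eta t^2)^{-h}.
\end{align*}
\end{lem}

\begin{proof}
The lower bound follows from Bonferroni's inequality and Lemma \ref{lem:cross}. If the sum of the $k$ masses exceeds $t$ while none of them exceeds $(1-\eta)t$, then the largest is at least $t/k$ and the second largest is at least $\eta t/k$. The upper bound now also follows from Lemma \ref{lem:cross}.
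\end{proof}

\subsection{Universality of the tail}\label{subsec:univ}
Let $\Sigma_n=\gamma^2n\log2$, let $G_n$ be the density of $N(0,\Sigma_n)$, and let $P_n(s)=\int_{-\infty}^sG_n$. Given a dyadic cube $Q$ and a function $g$, we write $\tilde g$ for the function on $Q_0$ obtained from $g|_Q$ by translation and dilation.

\begin{lem}\label{lem:mode}
There are constants $n_*$ and $b_*$ with the following property. For every dyadic cube $Q\subset D$ of generation $n\ge n_*$ there exist
\begin{itemize}
\item a critical GMC $\tilde\mu$ on $Q_0$, associated with a covariance of the form \eqref{eq:cov} whose remainder is bounded by $C$,
\item a deterministic Borel function $b$ on $Q_0$ with $|b|\le b_*$, and
\item a random variable $\xi$, independent of $\tilde\mu$, with density $|Q|e^{-v}G_n(v)$,
\end{itemize}
such that for every bounded Borel $g\ge0$, almost surely,
\begin{align*}
\mu_f(g1_Q)=e^\xi\,U_g(\xi/\Sigma_n),\qquad
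U_g(w):=\int_{Q_0}\tilde g(x)\,e^{b(x)w-b(x)^2/(2\Sigma_n)}\,\tilde\mu(dx).
\end{align*}
\end{lem}

\begin{proof}
Put $m=n\log2$ and $\Sigma=\Sigma_n$. Uniformly in $x\in Q$ we have $|Q|^{-1}\int_QK(x,y)\,dy=m+O(1)$. Let $N$ be $X(1_Q)$ divided by its standard deviation. For large $n$, the covariance of $X(x)$ with $N$ is then $a(x)=\sqrt m+O(m^{-1/2})$ on $Q$. We write this as $\gamma a=\sqrt\Sigma\,(1+b/\Sigma)$ with $|b|\le b_*$.

The field $X'=X-aN$ on $Q$ is independent of $N$, and its covariance is
\begin{align*}
K(x,y)-a(x)a(y)=-\log(2^n|x-y|)+O(1).
\end{align*}
After rescaling to $Q_0$ it is therefore of the form \eqref{eq:cov}. Its chaos $\mu'$ is $|Q|$ times the image of the chaos $\tilde\mu$ of the rescaled field.

The mollifications of $a$ are bounded and converge to $a$ in $L^1_{\rm loc}(Q)$. Conditioning on $N$ and applying \eqref{eq:borel} to $X'$, we find that $\mu_f(dx)=e^{\gamma aN-\gamma^2a^2/2}\mu'(dx)$ on $Q$. With $\xi=\sqrt\Sigma N-\Sigma$,
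\begin{align*}
\gamma aN-\frac{\gamma^2a^2}2=\xi+\frac\Sigma2+\frac{b\,\xi}\Sigma-\frac{b^2}{2\Sigma}.
\end{align*}
Finally, $e^{-\Sigma/2}=|Q|$, and $\xi$ has density $G_n(v+\Sigma)=|Q|e^{-v}G_n(v)$.
\end{proof}

Integrating over $\xi$, we get
\begin{align}
\phi_{g1_Q}(s)&=|Q|\int_\RR G_n(v)\,\EE[U_g(v/\Sigma_n)\wedge e^{s-v}]\,dv,\label{eq:phiQ}\\
\psi_{g1_Q}(s)&=|Q|\int_\RR G_n(v)\,e^{s-v}\,\PP(U_g(v/\Sigma_n)>e^{s-v})\,dv.\label{eq:psiQ}
\end{align}
We increase $n_*$ so that $\Sigma_{n_*}\ge1+2(b_*+b_*^2)$.

\begin{lem}\label{lem:local}
Let $Q\subset D$ be a dyadic cube of generation $n\ge n_*$, and let $0\le g\le1$. Uniformly in $s\in\RR$,
\begin{align}
\psi_{g1_Q}(s)&=\ell(g1_Q)P_n(s)+O(|Q|\,n^{-1/2}),\label{eq:local1}\\
\phi_{g1_Q}(0)&=\ell(g1_Q)\sqrt{\Sigma_n/2\pi}+O(|Q|).\label{eq:local2}
\end{align}
\end{lem}

\begin{proof}
Let $\tilde\psi$ and $\tilde\phi$ be the functions $\psi$ and $\phi$ associated with $\tilde\mu(\tilde g)$, and let $\tilde\ell=\ell(g1_Q)/|Q|$. By Lemma \ref{lem:mean}, $\tilde\psi\le C$ and $\tilde\phi(s)=\tilde\ell s_++R(s)$ with $|R|\le C$.

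Put $\eta(v)=(b_*+b_*^2)(1+|v|)/\Sigma_n$. Then $U_g(v/\Sigma_n)$ lies between $e^{-\eta(v)}\tilde\mu(\tilde g)$ and $e^{\eta(v)}\tilde\mu(\tilde g)$. By \eqref{eq:psiQ}, $\psi_{g1_Q}(s)/|Q|$ lies between the two numbers
\begin{align*}
\int G_n(v)\,e^{\pm\eta(v)}\,\tilde\psi(s-v\mp\eta(v))\,dv.
\end{align*}
Removing the factor $e^{\pm\eta}$ changes them by $O(n^{-1/2})$. The map $v\mapsto v\pm\eta(v)$ dilates each half-line by a factor $1+O(1/n)$ and then translates by $O(1/n)$, so it changes $N(0,\Sigma_n)$ by $O(1/n)$ in total variation. Up to $O(n^{-1/2})$, both numbers are therefore equal to
\begin{align*}
\int G_n(v)\tilde\psi(s-v)\,dv=\tilde\ell P_n(s)+\int G_n'(v)R(s-v)\,dv=\tilde\ell P_n(s)+O(n^{-1/2}).
\end{align*}
This proves \eqref{eq:local1}. Similarly, by \eqref{eq:phiQ}, $\phi_{g1_Q}(0)/|Q|$ lies between the two numbers
\begin{align*}
\int G_ne^{\pm\eta}\tilde\phi(-v\mp\eta)\,dv=\tilde\ell\int G_n(v)(-v)_+\,dv+O\Big(\int G_ne^{\eta}(1+\eta+\eta|v|)\,dv\Big).
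\end{align*}
The last integral is bounded, which gives \eqref{eq:local2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose first that $0\le g\le1$ has compact support in $D$. For large $n$, the support is covered by the closures of finitely many cubes of generation $n$ contained in $D$. Since $P_n(s)\to1$ as $s\to\infty$, Lemma \ref{lem:split} and \eqref{eq:local1} give
\begin{align*}
\ell(g)-\frac C{\sqrt n}\le\liminf_{s\to\infty}\psi_g(s)\le\limsup_{s\to\infty}\psi_g(s)\le\frac1{1-\eta}\Big(\ell(g)+\frac C{\sqrt n}\Big).
\end{align*}
Letting $\eta\to0$ and $n\to\infty$ proves \eqref{eq:main}. By homogeneity it holds for all bounded $g$ with compact support.

For general $g$, choose such functions $g_k\uparrow g$. Monotonicity gives $\liminf_{t\to\infty}t\,\PP(\mu_f(g)>t)\ge c_d\int g$, which is all that is needed if $\int g=\infty$. If $\int g<\infty$, then \eqref{eq:weak} gives
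\begin{align*}
t\,\PP(\mu_f(g)>t)\le t\,\PP(\mu_f(g_k)>(1-\eta)t)+\frac C\eta\int(g-g_k).
\end{align*}
We let $t\to\infty$, then $k\to\infty$, and then $\eta\to0$.
\end{proof}

\subsection{The rate of convergence}\label{subsec:rate}
The next lemma describes the effect of dividing a cube into its children. Its proof is given in Appendix \ref{app:step}.

\begin{lem}\label{lem:step}
Let $Q\subset D$ be a dyadic cube of generation $n\ge n_*$ with children $Q_1,\dots,Q_{2^d}$, and let $0\le g\le1$. There is a number $J\in[0,C]$, not depending on $s$, such that for all $s\in\RR$,
\begin{align*}
\sum_i\phi_{g1_{Q_i}}(0)-\phi_{g1_Q}(0)&=|Q|\big(JG_n(0)+O(n^{-3/2})\big),\\
\sum_i\psi_{g1_{Q_i}}(s)-\psi_{g1_Q}(s)&=|Q|\big(JG_n'(s)+O((n+s^2)^{-3/2})\big).
\end{align*}
\end{lem}

Fix $n_0\ge n_*$. From now on constants may also depend on $n_0$. Let $\Omega\subset D$ be a finite union of dyadic cubes of generation $n_0$, and let $0\le g\le1_\Omega$. For $n\ge n_0$ put
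\begin{align*}
\Phi_n=\sum_Q\phi_{g1_Q},\qquad\Psi_n=\sum_Q\psi_{g1_Q},
\end{align*}
where the sums run over the cubes $Q\subset\Omega$ of generation $n$.

\begin{prop}\label{prop:tel}
For all $n\ge n_0$ and $s\ge1$,
\begin{align*}
\big|\Psi_{n_0}(s)-\Psi_n(s)-\ell(g)(1-P_n(s))\big|\le C\delta,\qquad\text{where }\delta=\min(s^{-1},ns^{-3}).
\end{align*}
\end{prop}

\begin{proof}
Write $\ell=\ell(g)$. Summing Lemma \ref{lem:step} over the cubes of generation $k$, we obtain numbers $J_k\in[0,C]$ such that
\begin{align}
\Phi_{k+1}(0)-\Phi_k(0)&=J_kG_k(0)+O(k^{-3/2}),\label{eq:tel1}\\
\Psi_{k+1}(s)-\Psi_k(s)&=J_kG_k'(s)+O((k+s^2)^{-3/2}).\label{eq:tel2}
\end{align}
All the sums below run over $n_0\le k<n$. The errors in \eqref{eq:tel2} add up to $O(\delta)$.

We use \eqref{eq:tel1} to identify the average of the $J_k$. By \eqref{eq:local2}, $\Phi_n(0)=\ell\sqrt{\Sigma_n/2\pi}+O(1)$. Put $\bar J=\frac\ell2(\Sigma_{k+1}-\Sigma_k)=\ell d\log2$. Comparison with an integral shows that $\sum\bar JG_k(0)=\ell\sqrt{\Sigma_n/2\pi}+O(1)$ as well. Hence
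\begin{align}\label{eq:partial}
\sum(J_k-\bar J)G_k(0)=O(1)\qquad\text{uniformly in }n.
\end{align}

We have $-G_k'(s)=G_k(0)q(\Sigma_k)$, where $q(x)=sx^{-1}e^{-s^2/2x}$. The function $q$ is unimodal and satisfies $q(x)\le C\min(s^{-1},xs^{-3})$. Summation by parts and \eqref{eq:partial} therefore give $\sum(J_k-\bar J)G_k'(s)=O(\delta)$.

The function $x\mapsto sx^{-3/2}e^{-s^2/2x}$ is also unimodal, and it is at most $C\delta$ on $(0,\Sigma_n]$. Hence
\begin{align*}
-\sum\bar JG_k'(s)=\frac\ell2\int_0^{\Sigma_n}\frac s{\sqrt{2\pi x^3}}\,e^{-s^2/2x}\,dx+O(\delta)=\ell(1-P_n(s))+O(\delta).
\end{align*}
Summing \eqref{eq:tel2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rate}(i)]
Choose $n_0$ and $\Omega$ so that $\Omega$ contains $S$ up to a null set. By \eqref{eq:local1},
\begin{align}\label{eq:Psin}
\Psi_n(s)=\ell(g)P_n(s)+O(n^{-1/2}).
\end{align}
Letting $n\to\infty$ in Proposition \ref{prop:tel} gives $\Psi_{n_0}(s)=\ell(g)+O(1/s)$ for $s\ge1$. For large $t$, Lemma \ref{lem:split} with $\eta=1/\log t$ gives
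\begin{align*}
\Psi_{n_0}(\log t)-Ct^{1-2h}\le t\,\PP(\mu_f(g)>t)\le\frac{\Psi_{n_0}(\log((1-\eta)t))}{1-\eta}+Ct^{1-2h}(\log t)^h.
\end{align*}
Since $2h>1$, both bounds are $\ell(g)+O(1/\log t)$. Bounded values of $t$ are covered by \eqref{eq:weak}.
\end{proof}

\subsection{Optimality of the rate}\label{subsec:opt}
\begin{proof}[Proof of Theorem \ref{theo:rate}(ii)]
Let $\Omega\subset S$ be a single dyadic cube, of generation $n_0\ge n_*$, and put $\ell=c_d|\Omega|$. For a union $A$ of subcubes of $\Omega$ of generation $n$, let $A'$ be the union of the remaining ones. Define
\begin{align*}
\Gamma_A(s)=\phi_{1_A}(s)+\phi_{1_{A'}}(s)-\phi_{1_\Omega}(s)
=\EE\big[\mu_f(A)\wedge e^s+\mu_f(A')\wedge e^s-\mu_f(\Omega)\wedge e^s\big].
\end{align*}
We shall find a set $A$ for which $\Gamma_A$ decreases by a fixed amount over an interval of length $O(\sqrt n)$.

\emph{An upper bound.} The random variable in the expectation is non-negative, and it vanishes when $\mu_f(\Omega)\le e^s$. It is at most $\mu_f(A)\wedge\mu_f(A')$, which is integrable by Lemma \ref{lem:cross}. So $\Gamma_A(s)\to0$ as $s\to\infty$. Now apply Proposition \ref{prop:tel} to $1_A$, $1_{A'}$ and $1_\Omega$. The terms $\Psi_n$ and $\ell(g)$ cancel, leaving
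\begin{align*}
|\psi_{1_A}(s)+\psi_{1_{A'}}(s)-\psi_{1_\Omega}(s)|\le Cns^{-3}\qquad(s\ge1).
\end{align*}
Integrating from $s$ to infinity, we find a constant $C_1\ge\gamma$, independent of $n$ and $A$, such that $\Gamma_A(C_1\sqrt n)\le\ell/512$.

\emph{A lower bound.} Let $s_n=\sqrt{\Sigma_n}/10$ and $t=e^{s_n}$, so that $P_n(s_n)<0.54$. By \eqref{eq:Psin} and a union bound, the probability that some subcube of generation $n$ has mass greater than $3t/4$ is at most
\begin{align*}
\frac4{3t}\Psi_n\big(s_n+\log\tfrac34\big)\le(0.72+o(1))\frac\ell t\qquad(n\to\infty).
\end{align*}
By Theorem \ref{theo:main}, $\PP(\mu_f(\Omega)>t)=(1+o(1))\ell/t$. For large $n$ there is thus an event of probability at least $\ell/(4t)$ on which $\mu_f(\Omega)>t$ and no subcube has mass greater than $3t/4$. On this event the subcubes can be divided into two groups, each of mass at least $t/8$: add cubes to the first group until its mass reaches $t/8$.

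Choose $A$ by including each subcube with probability $1/2$, independently of the others and of $X$. On the event above, with conditional probability at least $1/4$, the set $A$ receives at least half of the mass of the first group and $A'$ receives at least half of the mass of the second. Both then have mass at least $t/16$. So the average of $\Gamma_A(s_n-\log16)$ over $A$ is at least
\begin{align*}
\frac\ell{4t}\cdot\frac14\cdot\frac t{16}=\frac\ell{256},
\end{align*}
and some deterministic $A$ satisfies $\Gamma_A(s_n-\log16)\ge\ell/256$.

For this $A$, the two bounds show that there is $s\in[s_n-\log16,\,C_1\sqrt n]$ with
\begin{align*}
|\psi_{1_A}(s)+\psi_{1_{A'}}(s)-\psi_{1_\Omega}(s)|\ge\frac\ell{512\,C_1\sqrt n}.
\end{align*}
Since $|A|+|A'|=|\Omega|$, one of the three sets has an error of at least a third of this at the level $e^s$. As $s$ is comparable to $\sqrt n$ and $n$ is arbitrarily large, the claim follows.
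\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:ref}}\label{app:ref}
\subsection{A bound on quadratic variations}
Let $p=1+\frac1{2d}$, so that $p<2$ and $dp(p-1)\le1$. Fix an integer $j_0\ge1$ so large that
\begin{align*}
\kappa_0:=\inf\{\kappa(x):|x|\le2^{1-j_0}\sqrt d\}>1/p.
\end{align*}
For $t\in[j\log2,(j+1)\log2)$, let $\Qa_t$ be the set of dyadic subcubes of $Q_0$ of generation $j+j_0$. Their side lies between $2^{-j_0}e^{-t}$ and $2^{1-j_0}e^{-t}$.

Let $g_0$ be a Borel function on $Q_0$, bounded away from $0$ and $\infty$, with $a:=\int g_0\le1/2$. Define
\begin{gather*}
Z_Q(t)=M_t(g_01_Q),\qquad V_Q(t)=M_t(1_Q),\qquad\omega_Q(t)=\osc_QY_t,\\
\tau=\inf\{t:M_t(g_0)=1\}.
\end{gather*}
Doob's inequality gives $\PP(\tau<\infty)\le a$. Up to time $\tau$ we have $Z_Q\le1$.

\begin{lem}\label{lem:qv}
We have $\displaystyle\EE\int_0^\tau\sum_{Q\in\Qa_t}Z_Q^2(1+|\log Z_Q|+\omega_Q)^2\,dt\le Ca$, where $C$ does not depend on $g_0$.
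\end{lem}

\begin{proof}
Let $\Lambda_t=\sum_{Q\in\Qa_t}Z_Q(t)^p$. For $Q\in\Qa_t$,
\begin{align*}
\frac{d\langle Z_Q\rangle}{dt}=\gamma^2\iint_{Q^2}\kappa(e^t(x-y))g_0(x)g_0(y)\,M_t(dx)M_t(dy)\ge\gamma^2\kappa_0Z_Q^2.
\end{align*}
By It\^o's formula, between the times $j\log2$ the drift of $\Lambda_t$ is at least $dp(p-1)\kappa_0\Lambda_t$. At these times, Jensen's inequality gives $\Lambda_t\ge2^{-d(p-1)}\Lambda_{t-}$. So the process
\begin{align*}
\widehat\Lambda_t=e^{-d(p-1)(t-j\log2)}\Lambda_t,\qquad t\in[j\log2,(j+1)\log2),
\end{align*}
has non-negative jumps, and its drift is at least $d(p-1)(p\kappa_0-1)\widehat\Lambda_t$. Since $\widehat\Lambda_{t\wedge\tau}\le M_{t\wedge\tau}(g_0)$, which has mean $a$, optional stopping gives
\begin{align}\label{eq:Lambda}
\EE\int_0^\tau\Lambda_t\,dt\le Ca.
\end{align}
As $z^2(1+|\log z|)^2\le Cz^p$ for $z\le1$, it only remains to treat $\sum Z_Q^2\omega_Q^2$.

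Fix $t$ and $Q\in\Qa_t$, and put $u_k=(t-k)_+$. For integers $1\le k<t+1$, let $\zeta_k=\osc_Q(Y_{u_{k-1}}-Y_{u_k})$. Then $\omega_Q^2\le(\sum_k\zeta_k)^2\le C\sum_ke^{k/2}\zeta_k^2$, and $\EE[\zeta_k^4]\le Ce^{-4k}$ by \eqref{eq:osc}. Independence of increments and the Cauchy--Schwarz inequality give, for every $x$,
\begin{align*}
\EE\big[(W_t(x)/W_{u_k}(x))^p\zeta_k^2\big]\le Ce^{dp(p-1)k}e^{-2k}\le Ce^{-k}.
\end{align*}
By Jensen's inequality, $Z_Q(t)^p\le Z_Q(u_k)^{p-1}\int_Qg_0W_{u_k}(W_t/W_{u_k})^p$. Therefore
\begin{align*}
\EE[Z_Q(t)^p\zeta_k^2\mid\Fa_{u_k}]\le Ce^{-k}Z_Q(u_k)^p.
\end{align*}
We have $\sum_{Q\in\Qa_t}Z_Q(u_k)^p\le\Lambda_{u_k}$. On $\{t<\tau\}$ we also have $u_k<\tau$ and $Z_Q(t)^2\le Z_Q(t)^p$. Hence
\begin{align*}
\EE\Big[1_{\{t<\tau\}}\sum_{Q\in\Qa_t}Z_Q^2\omega_Q^2\Big]\le C\sum_{1\le k<t+1}e^{-k/2}\,\EE[1_{\{u_k<\tau\}}\Lambda_{u_k}].
\end{align*}
The integral over $t$ is at most $C(\Lambda_0+\EE\int_0^\tau\Lambda_t\,dt)$, which is at most $Ca$ by \eqref{eq:Lambda}.
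\end{proof}

We shall apply Lemma \ref{lem:qv} to local martingales of the form
\begin{gather}
N_t=\int_{Q_0}\int_0^t\beta_u(x)\,dY_u(x)\,dx,\notag\\
\text{where}\quad\int_Q|\beta_t|\le CZ_Q(1+|\log Z_Q|+\omega_Q)\quad\forall Q\in\Qa_t.\label{eq:beta}
\end{gather}
We have $d\langle N\rangle_t/dt=\iint\beta_t(x)\beta_t(y)\kappa(e^t(x-y))\,dx\,dy$. Each cube of $\Qa_t$ is within distance $e^{-t}$ of boundedly many others, so this is at most $C\sum_Q(\int_Q|\beta_t|)^2$. The stopped process is therefore a martingale bounded in $L^2$, and
\begin{align}\label{eq:N}
\EE[N_\tau]=0,\qquad\EE[N_\tau^2]\le Ca.
\end{align}
Here $N_\tau$ means $\lim_tN_t$ on $\{\tau=\infty\}$.

To check \eqref{eq:beta}, note that $\gamma(\gamma t-Y_t(x))=-\log(e^{-dt}W_t(x))$, and that $V_Q=|Q|W_t(x)e^{O(\omega_Q)}$ for $x\in Q$. Thus, for $x\in Q\in\Qa_t$,
\begin{align}\label{eq:height}
\gamma(\gamma t-Y_t(x))-\log\frac{Z_Q}{V_Q}=-\log Z_Q+O(1+\omega_Q).
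\end{align}

\subsection{Proof of part (i)}
By monotonicity and homogeneity it is enough to prove that $\PP(\gamma M_\infty'(g_0)>2)\le Ca$ for $g_0$ as above. Consider
\begin{align*}
H_t=\gamma M_t'(g_0)-\sum_{Q\in\Qa_t}Z_Q\log\frac{Z_Q}{V_Q}.
\end{align*}
The ratios $Z_Q/V_Q$ lie between $\inf g_0$ and $\sup g_0$, and $M_t(g_0)\to0$. Hence $H_t\to\gamma M'_\infty(g_0)$ almost surely.

The function $(z,v)\mapsto z\log(z/v)$ is convex and homogeneous of degree one, and so it is also subadditive. Subadditivity shows that $H_0\le a\log(1/a)\le1$, and that $H$ can only jump downwards when the partition is refined. Convexity shows that the It\^o drift of $H$ is non-positive. Hence $H_t\le1+N_t$, where $N$ is the martingale part of $H$. For $x\in Q\in\Qa_t$ its integrand is
\begin{align*}
\beta_t(x)=\gamma W_t(x)\Big\{g_0(x)\Big[\gamma(\gamma t-Y_t(x))-\log\frac{Z_Q}{V_Q}-2\Big]+\frac{Z_Q}{V_Q}\Big\}.
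\end{align*}
This satisfies \eqref{eq:beta} by \eqref{eq:height}. By \eqref{eq:N},
\begin{align*}
\PP(\gamma M_\infty'(g_0)>2)\le\PP(\tau<\infty)+\PP(N_\tau>1)\le Ca.
\end{align*}

\subsection{Proof of part (ii)}
The claim is trivial for $s\le1$. For $s>1$ put $a=c_de^{-s}\le1/2$, and use the notation above with $g_0=a1_{Q_0}$, so that $Z_Q/V_Q=a$. The process
\begin{align*}
H_t=a\gamma M_t'(g)-(a\log a)M_t(g)
\end{align*}
is a continuous martingale with $H_0=a\log(1/a)\int g$ and $H_\infty=e^{-s}\mu_*(g)\ge0$. Its integrand is $\gamma agW_t[\gamma(\gamma t-Y_t)-\log a-1]$, which satisfies \eqref{eq:beta} by \eqref{eq:height}, because $g\le1$. Thus $\EE[H_\tau]=H_0$ and $\EE[H_\tau^2]\le H_0^2+Ca\le Ca$.

Considering the cases $\tau=\infty$ and $\tau<\infty$ separately, we see that
\begin{align*}
|H_\infty\wedge1-H_\tau|\le H_\tau^2+2\cdot1_{\{\tau<\infty\}}.
\end{align*}
Therefore $\EE[H_\infty\wedge1]=a\log(1/a)\int g+O(a)$. Multiplying by $e^s$ gives the claim.\qed

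\section{Proof of Lemma \ref{lem:step}}\label{app:step}
Write $G=G_n$ and $\Sigma=\Sigma_n$, and apply Lemma \ref{lem:mode} to $Q$. Let $U_i=U_{g1_{Q_i}}$ and $\bU=(U_i)_{i\le2^d}$, so that $|U_i'|\le b_*U_i$. For $\bu\in\RR_+^{2^d}$ put $|\bu|=\sum_iu_i$ and
\begin{align*}
\chi_z(\bu)=\sum_i(u_i\wedge e^z)-|\bu|\wedge e^z,\qquad
\pi_z(\bu)=\sum_iu_i1_{\{u_i<e^z\le|\bu|\}}.
\end{align*}
By \eqref{eq:phiQ},
\begin{align}\label{eq:E}
\sum_i\phi_{g1_{Q_i}}(s)-\phi_{g1_Q}(s)=|Q|\,\EE[\Ea(s)],\qquad
\Ea(s):=\int G(s-z)\chi_z(\bU(w))\,dz.
\end{align}
Here and below $w$ stands for $(s-z)/\Sigma$. Almost everywhere we have $\partial_i\chi_z(\bu)=1_{\{u_i<e^z\le|\bu|\}}$. This gives
\begin{align}\label{eq:chi}
\Big|\frac d{dy}\chi_z(\bU(y))\Big|\le b_*\pi_z(\bU(y))\quad\text{a.e.},\qquad
\chi_z(\bu)=\int_0^1\pi_{z-\log\lambda}(\bu)\,d\lambda.
\end{align}
Finally, let $\Xi=1+\sum_{i\ne j}(U_i(0)U_j(0))^h$. Lemma \ref{lem:cross}, applied to $\tilde\mu$, shows that $\EE[\Xi]\le C$.

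\subsection{A pathwise bound}
We claim that for all $s\in\RR$ and $\lambda\in[0,1]$,
\begin{align}\label{eq:key}
\int(1+|z|)^4e^{-2b_*|\lambda w|}\,\pi_z(\bU(\lambda w))\,dz\le C\,\Xi.
\end{align}
Fix $i$ with $U_i(0)>0$. Write $x=U_i(\lambda w)$ and $y=|\bU(\lambda w)|-x$, viewed as functions of $z$. Since $\Sigma\ge2b_*$, the functions $z-\log x$ and $z-\log(x+y)$ have slope at least $1/2$. So the set $I=\{z:x<e^z\le x+y\}$ is an interval, and for every $z\in I$ its length is at most
\begin{align*}
2(z-\log x)+2(\log(x+y)-z)=2\log(1+y/x).
\end{align*}
The $i$-th term of \eqref{eq:key} is therefore at most
\begin{align}\label{eq:sup}
2\sup_{z\in I}\ e^{-2b_*|\lambda w|}\,x\log(1+y/x)\,\big(1+|\log x|+|\log(x+y)|\big)^4.
\end{align}
Write $x\wedge y=r/q$ and $x\vee y=rq$, where $r=\sqrt{xy}$ and $q\ge1$. Then $x\log(1+y/x)\le rq^{-1}(1+2\log q)$. Since $2h>1$,
\begin{align*}
x\log(1+y/x)\big(1+|\log x|+|\log(x+y)|\big)^4\le C\frac rq(1+|\log r|+\log q)^5\le C(1+(xy)^h).
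\end{align*}
Moreover $1+(xy)^h\le e^{2b_*|\lambda w|}\,\Xi$. So \eqref{eq:sup} is at most $C\Xi$, which proves \eqref{eq:key}.

Taking $\lambda=0$ in \eqref{eq:key} and using the second identity in \eqref{eq:chi}, we also get
\begin{align}\label{eq:key0}
\int(1+|z|)^4\chi_z(\bU(0))\,dz\le C\,\Xi.
\end{align}
Put $\mathcal J=\int\chi_z(\bU(0))\,dz$ and $J=\EE[\mathcal J]$. Then $0\le J\le C$.

\subsection{Conclusion of the proof}
Let $v=s-z$, so that $w=v/\Sigma$. Elementary Gaussian estimates give
\begin{align}
\big(|G''(v)|+|wG'(v)|+\Sigma^{-1}G(v)\big)e^{2b_*|w|}&\le C(\Sigma+v^2)^{-3/2}\notag\\
&\le C(1+|z|)^3(\Sigma+s^2)^{-3/2}.\label{eq:gauss}
\end{align}
The function $\Ea$ is locally absolutely continuous. By \eqref{eq:chi}, for almost every $s$,
\begin{align*}
\Big|\Ea'(s)-\int G'(v)\chi_z(\bU(w))\,dz\Big|&\le\frac{b_*}\Sigma\int G(v)\pi_z(\bU(w))\,dz,\\
\Big|\int G'(v)\big[\chi_z(\bU(w))-\chi_z(\bU(0))\big]dz\Big|&\le b_*\int_0^1\!\!\int|wG'(v)|\,\pi_z(\bU(\lambda w))\,dz\,d\lambda.
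\end{align*}
By \eqref{eq:key} and \eqref{eq:gauss}, both right-hand sides are at most $C\Xi(\Sigma+s^2)^{-3/2}$. The bound on $G''$ in \eqref{eq:gauss} also gives $|G'(s-z)-G'(s)|\le C(1+|z|)^4(\Sigma+s^2)^{-3/2}$. Together with \eqref{eq:key0}, this yields
\begin{align*}
|\Ea'(s)-\mathcal JG'(s)|\le C\,\Xi\,(\Sigma+s^2)^{-3/2}\qquad\text{for almost every }s.
\end{align*}
We integrate over an arbitrary interval, take expectations and use \eqref{eq:E}. This proves the second assertion of the lemma for almost every $s$. It then holds for every $s$, because the functions $\psi$ are right-continuous.

For the first assertion take $s=0$, so that $w=-z/\Sigma$. By \eqref{eq:chi}, \eqref{eq:key} and \eqref{eq:gauss}, replacing $\bU(w)$ by $\bU(0)$ in $\Ea(0)$ causes an error of at most
\begin{align*}
b_*\int_0^1\!\!\int\frac{|z|}\Sigma G(z)\,\pi_z(\bU(\lambda w))\,dz\,d\lambda\le C\,\Xi\,\Sigma^{-3/2}.
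\end{align*}
Since $|G(z)-G(0)|\le Cz^2\Sigma^{-3/2}$, the bound \eqref{eq:key0} now gives $|\Ea(0)-\mathcal JG(0)|\le C\,\Xi\,\Sigma^{-3/2}$. Taking expectations completes the proof.\qed

\end{document}
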